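# The Closed Universe Model with Variable Λ-term without Symmetry: a Universal Decay Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We study closed universes with the cosmological term $\Lambda=\Lambda_0-kR$, filled with radiation and with dark matter of pressure $p=\nu\varepsilon$. No symmetry is assumed. For $(1+\nu)(1+2k)>2$ we prove that initial data of constant mean curvature evolve into the past to an isotropic Big Bang, provided their length scale is large enough compared with the Hubble radius. The spatial geometry, the shear and the fluid velocities may all be far from those of a Friedmann universe. The early decay of $\Lambda$ is then independent of the data, and we compute its leading term and first correction. The condition on $k$ and $\nu$ is sharp. The result is also a theorem on stable Big Bang formation for the Einstein–Euler equations with an ultrastiff fluid.

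## 1. Introduction

Distant supernovae show that the expansion of the Universe accelerates [1]. The cosmological term needed to account for this is far below the estimates of quantum field theory. Many decay laws, such as $\Lambda\sim t^{-2}$, $\Lambda\sim a^{-2}$ and $\Lambda\sim H^2$, have been proposed to reconcile the two values [2].

Fomin, Nakaznoy and Vilchinskyi [3] considered the law

$$\Lambda=\Lambda_0-kR, \tag{1}$$

where $R$ is the scalar curvature. For a closed Friedmann universe they found a steep early decrease of $|\Lambda|$. They favoured stiff dark matter, $p=\varepsilon$, with $k=0.03$. The resulting field equations are those of Rastall [4] with a cosmological constant, and have since been compared with observations [5]. They are equivalent to Einstein's equations for a redefined fluid [6]. For the parameters favoured in [3] this fluid is *ultrastiff*: its ratio $w$ of pressure to density exceeds one.

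A decay law found in a Friedmann universe is informative only if it survives anisotropy and inhomogeneity, which usually dominate near a singularity. The following is known.

- Isotropisation for $w>1$ was argued in [7] and proved for orthogonal homogeneous models in [8]. Several fluids were treated in [9], assuming that the dynamics becomes local.
- Heinzle and Sandin [10] constructed real analytic solutions with one ultrastiff fluid and no symmetry by prescribing data at the singularity. These have the full number of free functions, but the method does not tell which Cauchy data produce them.
- Stable Big Bang formation is known near Friedmann solutions for $w=1$ and for scalar fields [11], and near subcritical Kasner solutions [12].
- Oude Groeniger, Petersen and Ringström [13] treat large data with a scalar field. Their main theorem requires the principal expansion rates to be positive and distinct.
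- Beyer, Garfinkle, Isenberg and Oliynyk [14] prove isotropisation for small perturbations of the flat Friedmann solution with an ekpyrotic scalar field.

In this work we solve the Cauchy problem up to the singularity for an ultrastiff fluid together with radiation. The data may be large, may have negative principal expansion rates, and may be given on any closed orientable 3-manifold. To our knowledge, even the nonlinear stability of the Friedmann Big Bang had not been proved for a fluid with $w>1$. For stiff dark matter and $0<k<1/6$ we obtain, at every point of space,

$$\Lambda=-\frac{2k(1-6k)}{3(1-4k)^2}\,\frac1{t^2}\Big[1+O\big(t^{4k/(1-4k)}\big)\Big],\qquad t\to0 . \tag{2}$$

We take from [12] the gauge, the use of the momentum constraint in the energy estimate, and the interpolation against a growing high-order norm. Replacing closeness to a background by large mean curvature follows [13]. Hubble-normalised variables are standard [15], and the one-fluid exponents already appear in the expansions of [10]. The main new step is Lemma 1, which proves isotropisation from large shear and large velocities using the lapse equation and conservation of particle number.

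## 2. Basic equations

We set $c=8\pi G=1$ and use the signature $(-,+,+,+)$. The sign of $R$ is that of [3], so $R=-\mathrm{Scal}(g)$. The field equations are

$$\mathrm{Ein}(g)+\Lambda g=T_D+T_R,\qquad \nabla\cdot T_R=0. \tag{3}$$

Here $T_D$ is a perfect fluid with $p=\nu\varepsilon$, and $T_R$ is a radiation fluid. Throughout we assume $0\le\nu\le1$, $k<1/4$ and $3k(1+\nu)<1$. Put

$$\Lambda_*=\frac{\Lambda_0}{1-4k},\qquad \rho_1=\frac{1-3k(1+\nu)}{1-4k}\,\varepsilon,\qquad \beta=\frac{k(3\nu-1)}{1-3k(1+\nu)},$$

$$1+w=\frac{(1+\nu)(1-4k)}{1-3k(1+\nu)},\qquad b=\frac{2}{3(1+w)} .$$

The trace of (3), combined with (1), gives

$$\Lambda=\Lambda_*-\beta\rho_1 . \tag{4}$$

Hence (1) and (3) are equivalent to

$$\mathrm{Ein}(g)+\Lambda_*g=T_1+T_2,\qquad \nabla\cdot T_j=0,\qquad T_j=(1+w_j)\rho_j\,U_j\otimes U_j+w_j\rho_j\,g, \tag{5}$$

with $w_1=w$, $w_2=1/3$ and $T_2=T_R$. Moreover,

$$w>1\iff b<\tfrac13\iff(1+\nu)(1+2k)>2. \tag{6}$$

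We assume (6) except in Proposition 3. It implies $k>0$ and $\beta>0$. For $\nu=1$, every $w>1$ occurs for some $k\in(0,1/6)$.

**Normalised variables.** Let $M$ be a closed orientable 3-manifold. Fix a volume form and a global frame $\partial_1,\partial_2,\partial_3$. We write $\partial^\alpha$ for a string of $|\alpha|$ of these fields, and $\|f\|_m^2=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{L^2}^2$. Norms of tensors are norms of their frame components.

Let $g=-N^2d\tau^2+h$, where $\tau\ge0$ increases **towards the past**. Set $e_0=N^{-1}\partial_\tau$ and $K=-\frac12\mathcal L_{e_0}h$. We use slices of constant mean curvature (CMC),

$$\operatorname{tr}K=3H,\qquad H=H_0e^{\tau},$$

and an $h$-orthonormal frame transported by $[\partial_\tau,e_I]=NK_{IJ}e_J$. The constants $H_0,\eta_0,z_0,t_0$ refer to the initial slice. Define

$$n=HN,\qquad K=H(\delta+\Sigma),\qquad \mathbf e_I=\frac{e_I}{H}=\eta\,E_I^i\partial_i,\qquad \eta=\eta_0e^{-(1-b)\tau},$$

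$$\rho_j=3H^2z_je^{\zeta_j},\qquad z_1=1,\qquad z_2=z=z_0e^{-(2-4b)\tau},\qquad \lambda=\frac{\Lambda_*}{3H^2}.$$

If the initial metric is $a_0^2\bar h$ and $E(0)$ is $\bar h$-orthonormal, then $\eta_0=1/(a_0H_0)$. This is the ratio of the Hubble radius to the length scale of the data. The choice $z_0=0$ removes the radiation, and $(\zeta_2,u_2)$ below then describes a test fluid.

Write $U_j=\Gamma_je_0+u_{jI}e_I$, with $\Gamma_j=(1+|u_j|^2)^{1/2}$ and $v_j=u_j/\Gamma_j$. The energy densities, momentum densities and stresses, divided by $3H^2$, are

$$\Omega_j=z_je^{\zeta_j}\big(1+(1+w_j)|u_j|^2\big),\qquad Q_j=z_je^{\zeta_j}(1+w_j)\Gamma_ju_j,$$

$$\Pi_j=z_je^{\zeta_j}\big((1+w_j)u_j\otimes u_j+w_j\delta\big).$$

Their sums over $j$ are $\Omega$, $Q$ and $\Pi$.

Let $\hat D$ be the connection of $\hat h=H^2h$, and put $\gamma_{IJL}=\hat h(\hat D_{\mathbf e_I}\mathbf e_J,\mathbf e_L)=-\gamma_{ILJ}$ and $s_I=\mathbf e_In$. A star denotes a contraction with constant coefficients, and TF denotes the symmetric trace-free part. The constraints and the trace and trace-free parts of the 3+1 equation for $K$ [16] become

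$$\Omega+\tfrac16|\Sigma|^2+\lambda-\tfrac16\mathrm{Scal}(\hat h)=1,\qquad \hat D_I\Sigma_{IJ}=3Q_J, \tag{7}$$

$$-\tfrac13\hat\Delta n+qn=1,\qquad q:=1+\tfrac13|\Sigma|^2+\tfrac12(\Omega+\operatorname{tr}\Pi)-\lambda, \tag{8}$$

$$\partial_\tau\Sigma=(3n-1)\Sigma-3n\Pi^{TF}+\big[n\,\mathrm{Ric}(\hat h)-\hat D\hat Dn\big]^{TF}. \tag{9}$$

In the frame,

$$\mathrm{Ric}(\hat h)_{IJ}=\mathbf e_L\gamma_{IJL}-\mathbf e_I\gamma_{LJL}+\gamma*\gamma,\qquad \hat D_I\hat D_Jn=\mathbf e_Is_J-\gamma_{IJL}s_L .$$

With $\Theta=(n-1)\delta+n\Sigma$ we have $\partial_\tau\hat h=-2\Theta$ and $[\partial_\tau,\mathbf e_I]=\Theta_{IJ}\mathbf e_J$. The variation formula for the connection gives $\partial_\tau\gamma_{IJL}=\Theta_{IP}\gamma_{PJL}+\hat D_L\Theta_{IJ}-\hat D_J\Theta_{IL}$. Therefore

$$\partial_\tau\gamma_{IJL}=n(\mathbf e_L\Sigma_{IJ}-\mathbf e_J\Sigma_{IL})+s_L(\delta+\Sigma)_{IJ}-s_J(\delta+\Sigma)_{IL}+(n-1)\gamma_{IJL}+n\,\Sigma*\gamma, \tag{10}$$

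$$\partial_\tau E=\big((n-b)\delta+n\Sigma\big)E. \tag{11}$$

**The fluids.** Omit the index of the velocity and put $\psi=\frac{w_j}{1+w_j}\ln\rho_j$. The Euler equations are

$$w_j^{-1}U(\psi)+\nabla\cdot U=0,\qquad \nabla_UU+\nabla\psi+U(\psi)U=0 .$$

Multiply the spatial part of the second equation by $P=\delta-v\otimes v$. The coefficients of $e_0(\psi,u)$ and $e_I(\psi,u)$ are then the symmetric matrices

$$\begin{pmatrix}\Gamma/w_j&v^T\\ v&\Gamma P\end{pmatrix},\qquad \begin{pmatrix}u_I/w_j&\delta_I^T\\ \delta_I&u_IP\end{pmatrix},$$

where $\delta_I$ is the $I$-th unit vector. The first matrix is positive definite exactly when $w_j|v|^2<1$, that is, when $(w_j-1)|u|^2<1$. For radiation this always holds.

If spatial derivatives, $s$ and $\gamma$ are dropped, the equations read

$$\partial_\tau(\psi+w_j\ln\Gamma)=3w_jn,\qquad \partial_\tau(e^\psi u)=n(\delta+\Sigma)e^\psi u .$$

Solving for the time derivatives, we obtain for $W_j=(\zeta_j,u_j)$ the full system

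$$\partial_\tau W_j=F_j+n\,\mathcal B_j^I(u_j)\,\mathbf e_IW_j+\mathcal G_j(u_j)(s,n\gamma), \tag{12}$$

$$F_j=\begin{pmatrix}(1+w_j)\big(3(n-b)-n\chi_j\big)\\ n\big((1-3w_j+w_j\chi_j)u_j+\Sigma u_j\big)\end{pmatrix},\qquad \chi_j=\frac{(1-3w_j)|v_j|^2+\Sigma(v_j,v_j)}{1-w_j|v_j|^2}.$$

Here $\mathcal G_j(u_j)$ is a linear map. There is a positive definite matrix $S_j(u_j)$ such that each $S_j\mathcal B_j^I$ is symmetric. All these coefficients are smooth where $w_j|v_j|^2<1$. We also need the energy equation of the radiation,

$$\partial_\tau\Omega_2=(3n-2)\Omega_2+n(\delta+\Sigma)_{IJ}\Pi_{2,IJ}-n\hat D_IQ_{2,I}-2s_IQ_{2,I}. \tag{13}$$

**Local theory.** In a wave gauge, (5) is a quasilinear symmetric hyperbolic system as long as the slices are spacelike and $w|v_1|^2<1$. The standard local existence, uniqueness and Cauchy stability theory therefore applies [17]. The usual assumption $w\le1$ serves there only to make the second condition automatic.

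The linearisation of the mean curvature of a slice is $H^2(-\hat\Delta+3q)$. For $|\lambda|\le1/2$ we have $q\ge1/2$, so this operator is invertible, and the implicit function theorem gives our CMC foliation locally. The maximum principle applied to (8) gives $0<n\le2$.

**The decay law.** Group the unknowns as

$$X=(\Sigma,\zeta_1,u_1),\qquad Y=(E,\zeta_2,u_2).$$

We assume that at $\tau=0$

$$\|(X,Y)\|_{C^{m+1}}+\|E^{-1}\|_{C^0}\le B,\quad (w-1)|u_1|^2\le1-B^{-1},\quad 0\le z_0\le1,\quad |\Lambda_*|\le3\eta_0H_0^2 . \tag{14}$$

The constant $B$ may be as large as we please. We define $t=b/H=t_0e^{-\tau}$, so that $g=-(n/b)^2dt^2+h$.

**Theorem.** *Assume $(1+\nu)(1+2k)>2$. There is an integer $m=m(k,\nu)$ such that, for every $M$ and $B\ge2$, there is $\eta_*>0$ with the following property. Every smooth CMC solution of the constraints satisfying (14) and $\eta_0\le\eta_*$ has a unique smooth development on $0<t\le t_0$ in the above gauge. As $t\to0$, the following hold uniformly on $M$.*

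*(a) The metrics $(t/t_0)^{-2b}h$ converge in $C^\infty$ to a Riemannian metric. For a continuous field $\Sigma_\infty$,*

$$\Sigma=(t/t_0)^{1-3b}\big(\Sigma_\infty+o(1)\big),\quad n=b+O(t^{2-6b}),\quad u_1=O(t^{1-b}),\quad \Omega_2=O(t^{2-4b}).$$

*(b) The cosmological term satisfies*

$$\Lambda=-\frac{3\beta b^2}{t^2}\Big[1-\frac16|\Sigma_\infty|^2\Big(\frac t{t_0}\Big)^{2-6b}+o\big(t^{2-6b}\big)\Big]. \tag{15}$$

*(c) The maximal proper time from a point back to $t=0$ is $t(1+O(t^{2-6b}))$, and $R$ diverges like $t^{-2}$.*

The proof is a continuity argument. Suppose that the solution exists on $[0,T)$ and satisfies

$$|X|+|Y|+|E^{-1}|\le B_1,\qquad (w-1)|u_1|^2\le1-B_1^{-1}, \tag{16}$$

$$\|(X,Y,n)\|_{C^2}\le\eta^{-1/10}. \tag{17}$$

The constant $B_1$ is fixed after Lemma 1. Put

$$\sigma=\tfrac12(1-3b),\qquad \omega=e^{-\sigma\tau}.$$

Then $|\lambda|\le\eta$, $z\le\omega$ and $\eta^{1/2}\le\eta_0^{1/2}\omega$.

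By Koszul's formula, $\gamma$ is $\eta$ times an expression affine in $\partial E$, with coefficients smooth in $E$ and $E^{-1}$. Also $s=\eta E\,\partial n$. Hence (16) and (17) give

$$\|\gamma\|_{C^1}+\|s\|_{C^1}+|\mathbf e X|+|\mathbf e Y|+|\mathrm{Ric}(\hat h)|+|\hat D\hat Dn|\le C(B_1)\,\eta^{4/5}. \tag{18}$$

**Lemma 1 (isotropisation).** *There is a constant $C_0$, depending only on $w$ and $B$, such that for any $B_1$ and all sufficiently small $\eta_0$ we have on $[0,T)$*

$$|X|+|n-b|+|\partial_\tau Y|\le C_0\omega,\qquad |Y|+|E^{-1}|\le C_0,\qquad (w-1)|u_1|^2\le1-(2B)^{-1}.$$

*Proof.* Fix a point of $M$ and write a prime for $\partial_\tau$. The constant $C_0$ may increase from line to line, but never depends on $B_1$. Let $\mathfrak r$ denote any quantity bounded by $C(B_1)\eta^{4/5}$. For small $\eta_0$, each of the finitely many such quantities below satisfies $|\mathfrak r|\le\eta^{1/2}$, so $\int|\mathfrak r|\,d\tau\le3\eta_0^{1/2}$.

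We use the following form of Gronwall's inequality. If $0\le y(0)\le C_0$ and $y'\le(-2\sigma+f)y+C_0\omega$ with $\int|f|\,d\tau\le C_0$, then $y\le C_0\omega$.

*Step 1: the lapse.* By (7), (8) and (18),

$$\Omega+\tfrac16|\Sigma|^2=1+\mathfrak r,\qquad qn=1+\mathfrak r. \tag{19}$$

Insert the first relation into $b^{-1}=1+\frac12(1+3w)$. This gives $b^{-1}-q=D+\mathfrak r$, where

$$D=\tfrac14(w-1)|\Sigma|^2+\tfrac12(3w\Omega-\operatorname{tr}\Pi)=\tfrac14(w-1)|\Sigma|^2+\tfrac12(3w-1)\big[(1+w)e^{\zeta_1}|u_1|^2+\Omega_2\big]\ge0 .$$

Multiplying by $bn$, we obtain

$$n-b=bnD+\mathfrak r\ge-|\mathfrak r|. \tag{20}$$

Since $\Sigma$ is trace-free, its eigenvalues are at most $\sqrt{2/3}\,|\Sigma|\le2+|\mathfrak r|$.

*Step 2: the dark matter velocity.* Let $\hat u=u_1/|u_1|$. By (12), Step 1 and the identity $3(w-1)b=4\sigma$,

$$|u_1|'=n\,\frac{1-3w+\Sigma(\hat u,\hat u)}{1-w|v_1|^2}\,|u_1|+\mathfrak r\le-4\sigma|u_1|+|\mathfrak r| .$$

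Thus $|u_1|\le C_0\omega$ and $|u_1|\le|u_1(0)|+3\eta_0^{1/2}$. The second bound gives the last claim of the lemma.

*Step 3: particle number.* By (12), $(\ln\Gamma_1)'=n\chi_1+\mathfrak r$. Therefore

$$\Big(\frac{\zeta_1}{1+w}+\ln\Gamma_1\Big)'=3(n-b)+\mathfrak r .$$

Now $\Gamma_1$ is bounded by Step 2, $e^{\zeta_1}\le2$ by (19), and $\zeta_1(0)\ge-B$. So $\int_0^\tau(n-b)\le C_0$. Together with the lower bound in (20), this yields

$$\int_0^T|n-b|\,d\tau\le C_0,\qquad \zeta_1\ge-C_0 . \tag{21}$$

*Step 4: the radiation density.* The matrix $\Pi_2$ is nonnegative with trace $\Omega_2$, and the eigenvalues of $\delta+\Sigma$ are at most $3+|\mathfrak r|$. So (13) gives

$$\Omega_2'\le(6n-2)\Omega_2+|\mathfrak r|=\big(-4\sigma+6(n-b)\big)\Omega_2+|\mathfrak r| .$$

By (21), $\Omega_2\le C_0\omega$.

*Step 5: the shear.* We have $|\Pi^{TF}|\le C_0(|u_1|^2+\Omega_2)\le C_0\omega$. So (9) gives

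$$|\Sigma|'\le\big(-2\sigma+3(n-b)\big)|\Sigma|+C_0\omega,$$

and hence $|\Sigma|\le C_0\omega$. Now (20) gives $|n-b|\le C_0\omega$. Then (19) and the lower bound on $\zeta_1$ give $|\zeta_1|\le C_0\omega$.

*Step 6: the remaining variables.* Since $1-3w_2=0$, we have $|\chi_2|\le\frac32|\Sigma|$. By (11) and (12),

$$|\zeta_2'|\le C_0\omega,\qquad |u_2'|\le C_0\omega(1+|u_2|),\qquad |(E^{\pm1})'|\le C_0\omega|E^{\pm1}| .$$

Since $\omega$ is integrable, the remaining claims follow. ∎

Fix $B_1$ so large that the conclusions of Lemma 1, and also (14), imply (16) with strict inequalities. From now on $C_m$ may depend on $m,w,B,M$, but not on $T$ or $\eta_0$. The letter $A$ denotes constants depending **only on $w$**. Put

$$\mathcal U=1+\|X\|_m+\|\gamma\|_m+\|Y\|_m,\qquad \ell=n-b .$$

**Lemma 2 (derivatives).** *For each $m\ge5$ and all sufficiently small $\eta_0$, we have $\mathcal U+\|\ell\|_m\le C_me^{A\tau}$ on $[0,T)$.*

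*Proof.* We use the Moser inequalities [18]:

$$\|fg\|_m\le C_m(\|f\|_{C^0}\|g\|_m+\|g\|_{C^0}\|f\|_m),\qquad \|F(V)\|_m\le C_m(1+\|V\|_m),$$

$$\|[\partial^\alpha,f\partial_i]g\|_0\le C_m(\|f\|_{C^1}\|g\|_m+\|g\|_{C^1}\|f\|_m),\qquad|\alpha|\le m .$$

In the second, $V$ takes values in a fixed compact convex set on which $F$ is smooth.

*Step 1: undifferentiated terms.* Let $Z=(X,\gamma,\ell,s)$. By Lemma 1 and (18), $|Z|\le C\omega$.

Consider the undifferentiated terms in the equations for $\Sigma$, $\gamma$ and $W_1$, those in the momentum constraint, and the function $q^{-1}-b$. Each is a smooth function $f(Z,Y,z,\lambda)$. When $z=\lambda=0$, it is independent of $Y$ and vanishes at $Z=0$. Hence

$$f=LZ+f_1(Z)(Z,Z)+zf_2+\lambda f_3,$$

with $f_i$ smooth and $L$ a constant matrix depending only on $w$. It follows that

$$\|f\|_m\le A\|Z\|_m+C_m\omega(1+\|Z\|_m+\|Y\|_m). \tag{22}$$

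For $f=q^{-1}-b$ we may replace $Z$ by $X$ in this estimate. The undifferentiated terms in the equations for $Y$ vanish at $Z=0$, so they satisfy (22) with $C_m$ in place of $A$.

*Step 2: commutators.* Every differentiated term has the form $f\,\mathbf e_IV=\eta fE_I^i\partial_iV$. Here $f$ is smooth in $(X,Y,n,z,\lambda)$, and $V$ is a component of $(X,Y,\ell,\gamma,s)$. By (17) and (18),

$$\|[\partial^\alpha,f\mathbf e_I]V\|_0\le C_m\eta^{4/5}(\mathcal U+\|\ell\|_m+\|s\|_m). \tag{23}$$

For $V=\ell$, the term $\|s\|_m$ is absent. Integrating $f\mathbf e_I$ by parts produces an extra term whose coefficient is $O(\eta^{4/5})$.

*Step 3: the lapse.* Write (8) as

$$\ell-\frac1{3q}\big(\mathbf e_Is_I-\gamma_{IIL}s_L\big)=q^{-1}-b .$$

By the proof of Lemma 1, $1/(3q)\ge b/4$. Apply $\partial^\alpha$, multiply by $\partial^\alpha\ell$ and integrate by parts, using $\mathbf e_I\partial^\alpha\ell=\partial^\alpha s_I-[\partial^\alpha,\mathbf e_I]\ell$. Summing over $\alpha$ gives

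$$\|\ell\|_m^2+\tfrac b4\|s\|_m^2\le\|\ell\|_m\|q^{-1}-b\|_m+C_m\eta^{4/5}\Big[\|\ell\|_m\big(\mathcal U+\|\ell\|_m+\|s\|_m\big)+\|s\|_m\,\mathcal U\Big]. \tag{24}$$

For small $\eta_0$ we absorb the terms in $\ell$ and $s$ on the right. By (22),

$$\|\ell\|_m+\|s\|_m\le A\|X\|_m+C_m\omega\,\mathcal U. \tag{25}$$

*Step 4: energies.* Write $V^\alpha=\partial^\alpha V$ and define

$$\mathcal E_1=\sum_{|\alpha|\le m}\int\Big(|\Sigma^\alpha|^2+\tfrac12|\gamma^\alpha|^2+S_1(W_1^\alpha,W_1^\alpha)\Big),\qquad \mathcal E_2=\sum_{|\alpha|\le m}\int\Big(|E^\alpha|^2+S_2(W_2^\alpha,W_2^\alpha)\Big).$$

By Lemma 1, $1+\mathcal E_1+\mathcal E_2$ is comparable to $\mathcal U^2$. Also $S_1(u_1)=S_1(0)+O(\omega)$, and $\partial_\tau S_j=O(\omega)$ by (12). In particular,

$$\|X\|_m^2+\|\gamma\|_m^2\le(A+C\omega)\mathcal E_1 .$$

The terms of order $m+1$ in the fluid equations are removed by integration by parts, because $S_j\mathcal B_j^I$ is symmetric. By the antisymmetry of $\gamma$, the terms of order $m+1$ from (9) and (10) are

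$$2\int\Big[n\,\mathbf e_L\big(\Sigma^\alpha_{IJ}\gamma^\alpha_{IJL}\big)-\Sigma^\alpha_{IJ}\big(n\,\mathbf e_I\gamma^\alpha_{LJL}+\mathbf e_Is^\alpha_J\big)\Big].$$

Up to an error $C_m\omega\,\mathcal U^2$, this equals

$$2\int\big(\mathbf e_I\Sigma^\alpha_{IJ}\big)\big(n\gamma^\alpha_{LJL}+s^\alpha_J\big).$$

By the momentum constraint,

$$\mathbf e_I\Sigma^\alpha_{IJ}=\partial^\alpha(3Q_J+\gamma*\Sigma)-[\partial^\alpha,\mathbf e_I]\Sigma_{IJ},$$

which is controlled by (22) and (23). Combining these facts with (25), we obtain

$$\mathcal E_1'\le A\mathcal E_1+C_m\omega(1+\mathcal E_1+\mathcal E_2),\qquad \mathcal E_2'\le\mathcal E_2+C_m\mathcal E_1+C_m\omega(1+\mathcal E_1+\mathcal E_2).$$

In the second inequality we used $C_m(\mathcal E_1\mathcal E_2)^{1/2}\le\mathcal E_2+C_m^2\mathcal E_1$ and renamed the constant.

Choose $\kappa=1/C_m$ and put $\mathcal E=1+\mathcal E_1+\kappa\mathcal E_2$. With a larger $C_m$,

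$$\mathcal E'\le(A+1+C_m\omega)\,\mathcal E .$$

By (14), $\mathcal E(0)\le C_m$. Since $\omega$ is integrable, Gronwall's inequality and (25) prove the lemma. ∎

**Proof of the theorem.** Take $A$ from Lemma 2 and fix $m\ge\max\{5,\,40A/(1-b)\}$.

*The initial slice.* Here (8) reads $-\frac13\eta_0^2\Delta_{\bar h}n+qn=1$, with coefficients controlled by (14). Differentiate $j\le4$ times and integrate against the corresponding derivatives of $n$. This gives

$$\eta_0^2\|n\|_{j+1}^2+\|n\|_j^2\le C\big(\eta_0^2\|n\|_{j+1}+\|n\|_{j-1}+1\big)\|n\|_j,$$

where $\|n\|_{-1}:=0$. By induction, $\|n\|_4\le C$ uniformly for small $\eta_0$. So (16) and (17) hold strictly at $\tau=0$. Let $[0,T)$ be the maximal interval on which the solution exists and they hold.

*Improving the assumptions.* Lemma 1 improves (16). By Sobolev embedding, interpolation and Lemma 2,

$$\|(X,Y,n)\|_{C^2}\le C_m\|(X,Y,n)\|_0^{1-4/m}\|(X,Y,n)\|_m^{4/m}\le C_me^{4A\tau/m}\le C_m\eta_0^{1/10}\eta^{-1/10}.$$

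This improves (17) for small $\eta_0$.

*Higher derivatives.* Keep $\eta_0$ fixed and repeat Lemma 2 for any $m'>m$, now allowing constants to depend on the solution. The only step that required further smallness was the absorption in (24). It remains valid for large $\tau$, because $\eta\to0$.

On a bounded $\tau$-interval we argue as follows. Inequality (24) gives $\|s\|_{m'}\le C(\|\ell\|_{m'}+\mathcal U)$. The identity $\partial\ell=\eta^{-1}E^{-1}s$ gives $\|\ell\|_{m'+1}\le C(\|s\|_{m'}+\mathcal U)$. Interpolating $\|\ell\|_{m'}$ between $\|\ell\|_{m'+1}$ and $\|\ell\|_0$ then yields $\|\ell\|_{m'}+\|s\|_{m'}\le C\,\mathcal U$. Hence $\mathcal E'\le C\mathcal E$ on that interval. Altogether,

$$\|(X,Y,\gamma,n)\|_{m'}\le C_{m'}e^{A\tau}\quad\text{for every }m', \tag{26}$$

with $A$ independent of $m'$.

*Continuation.* Suppose $T<\infty$. By (26) and the equations, the solution extends smoothly to $\tau=T$. The limiting data satisfy the constraints and $w|v_1|^2<1$. The local theory continues the solution beyond $T$, and (16), (17) persist because they were improved. This contradicts maximality, so $T=\infty$.

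*Asymptotics.* By Lemma 1, the quantities $X(\tau)$, $\ell(\tau)$ and $Y(\tau')-Y(\tau)$, for $\tau\le\tau'\le\tau+1$, are $O(\omega)$ in $C^0$. Interpolation with (26) shows that they are $O(\omega^{1/2})$ in every $C^j$. So $Y$ converges in $C^\infty$, and the limit of $E$ is invertible. The metric $(t/t_0)^{-2b}h$ has the orthonormal frame $H_0\eta_0E$, so it converges as claimed.

All spatial derivatives are now bounded. Hence $\gamma$, $s$ and $\mathbf eW_j$ are $O(\eta)$, while $\mathrm{Ric}(\hat h)$, $\hat D\hat Dn$ and $\lambda$ are $O(\eta^2)$. Also $\Omega_2=O(z)$. Since $(3w-1)b=2-4b$, equation (12) gives

$$u_1'=\big(-(2-4b)+O(\omega)\big)u_1+O(\eta).$$

As $2-4b>1-b$, we get $u_1=O(\eta)$. Then (9) becomes

$$\Sigma'=\big(-(1-3b)+O(\omega)\big)\Sigma+O\big(e^{-(2-4b)\tau}\big).$$

Therefore $e^{(1-3b)\tau}\Sigma$ converges uniformly to a limit $\Sigma_\infty$. The errors in (19) and (20) are now $O(\eta^2)$, so

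$$e^{\zeta_1}=1-\tfrac16|\Sigma|^2+O(t^{2-4b}),\qquad n-b=O(t^{2-6b}).$$

This proves (a). By (4), $\Lambda=\Lambda_*-3\beta b^2t^{-2}e^{\zeta_1}$, which gives (b). Part (c) follows from $g=-(n/b)^2dt^2+h$ and $R=(\Lambda_0-\Lambda)/k$. ∎

**The class of data.** We next show that the hypotheses are met by a large class of solutions of the constraints.

**Proposition 1.** *Choose any smooth metric $\bar h$ on $M$, any smooth symmetric trace-free $\Sigma$, and any smooth radiation data, subject only to*

$$\tfrac16|\Sigma|^2+\Omega_2+\frac{2\sqrt w}{1+w}\,|Q_2|<1\quad\text{on }M.$$

*For all small $\eta_0$ and all $H_0>0$ with $|\Lambda_*|\le3\eta_0H_0^2$, there are dark matter data that solve the constraints and satisfy (14), with $B$ independent of $\eta_0$.*

*Proof.* The constraints (7) prescribe

$$\Omega_1=1-\tfrac16|\Sigma|^2-\Omega_2-\lambda+\tfrac16\eta_0^2\,\mathrm{Scal}(\bar h),\qquad Q_1=-Q_2+\tfrac13\eta_0\operatorname{div}_{\bar h}\Sigma .$$

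We have $Q_1/\Omega_1=(1+w)v_1/(1+w|v_1|^2)$. This map is a diffeomorphism from the ball $w|v_1|^2<1$ onto the ball of radius $(1+w)/(2\sqrt w)$. For small $\eta_0$, the prescribed $\Omega_1$ is bounded below by a positive constant, and $Q_1/\Omega_1$ lies in a fixed compact subset of the latter ball. Inverting gives $(\zeta_1,u_1)$ with uniform bounds. ∎

The eigenvalues of $K/3H$ can therefore lie arbitrarily close to any vacuum Kasner exponents. The two fluids may also rotate and stream through each other at relativistic speed.

**Proposition 2.** *Assume (6). Every closed Friedmann solution of (3) that contains dark matter and begins with a Big Bang is nonlinearly stable to the past. More precisely, the theorem applies to a CMC slice in the development of every sufficiently small smooth perturbation of its Cauchy data. The perturbation need not be CMC.*

*Proof.* For the scale factor $a$ we have

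$$3H^2+3a^{-2}=\rho_1+\rho_2+\Lambda_*,\qquad \rho_1\propto a^{-3(1+w)},\qquad \rho_2\propto a^{-4}.$$

On a slice with small $a$, take $\eta_0=1/(aH)$, $\zeta_2=0$ and $z_0=\rho_2/3H^2$. As $a\to0$, the quantities $\eta_0$, $z_0$, $\zeta_1$ and $\Lambda_*/(\eta_0H^2)$ all tend to zero. So an early slice satisfies the hypotheses with a margin. By Cauchy stability and the implicit function theorem, each nearby solution contains a nearby slice of the same constant mean curvature, which satisfies them too. ∎

The same argument shows that every solution in the theorem is stable to the past, after increasing $B$ and passing to an early slice. If the Friedmann solution recollapses, time reversal gives stability of its Big Crunch as well.

**Proposition 3.** *If $\beta\ne0$ and $(1+\nu)(1+2k)\le2$, the limit of $\Lambda/H^2$ at the singularity depends on the data, even for arbitrarily small shear. If (6) holds, the correction in (15) is nonzero for some solutions.*

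*Proof.* Take Bianchi I solutions on the torus, with comoving dark matter and no radiation. With $a$ the mean scale factor,

$$3H^2=\rho_1+\Lambda_*+c\,a^{-6},\qquad \rho_1\propto a^{-3(1+w)},\qquad \tfrac12H^2|\Sigma|^2=c\,a^{-6},$$

where $c\ge0$ is constant. For $c=0$, formula (4) gives $\Lambda/H^2\to-3\beta$. For $c>0$, the limit is $0$ if $w<1$, and it varies with $c$ if $w=1$. If $w>1$ and $c>0$, then $|\Sigma|$ is asymptotic to a positive multiple of $t^{1-3b}$, so $\Sigma_\infty\neq0$. ∎

**The parameters of [3].** For $\nu=1$ we have

$$w=\frac{1-2k}{1-6k},\qquad b=\frac{1-6k}{3(1-4k)},\qquad \beta=\frac{2k}{1-6k},$$

so (15) gives (2). At $k=0.03$ this reads $\Lambda\approx-0.0212\,t^{-2}$, with a relative correction of order $t^{3/22}$. For the same $k$, the theorem covers all $\nu$ with $47/53<\nu\le1$.

Pressureless matter coupled as in [3] has $w=-k/(1-3k)$, which is negative for $0<k<1/4$. Its equations are then not hyperbolic, and we have not included such a component. Ordinary matter enters our result only as part of the radiation fluid.

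## 3. Short conclusions

1) For $(1+\nu)(1+2k)>2$, the model $\Lambda=\Lambda_0-kR$ has an isotropic Big Bang for an open class of large initial data without symmetry, on every closed orientable 3-manifold. In particular, the Big Bang of the closed Friedmann solution is nonlinearly stable.

2) The early decay of $|\Lambda|$ found in [3] is universal in this class: $\Lambda t^2\to-3\beta b^2$. The initial conditions first enter through the shear, at relative order $t^{2-6b}$.

3) The condition on $k$ and $\nu$ is sharp. It holds for the stiff dark matter model of [3] and fails for the dust model.

4) In terms of general relativity, the theorem proves stable Big Bang formation and isotropisation for a perfect fluid with any $w>1$, with or without radiation.

5) The result is classical and concerns the direction of the singularity. It does not explain the smallness of the remaining constant $\Lambda_0/(1-4k)$. The effective sound speed $\sqrt w$ exceeds the speed of light, although $t$ is a time function for both the light and the sound cones of our solutions.
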